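\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Char}{\operatorname{char}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\alg}{\mathrm{alg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\newtheorem{mainconjecture}[maintheorem]{Conjecture}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\title{A short proof of Krupi\'nski's theorem\\ on superrosy fields and valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Krupi\'nski: if a radically bounded field has no non-trivial definable valuation, then all its non-trivial valuations have divisible value groups and, in positive characteristic, algebraically closed residue fields. In fact, the argument works in all characteristics and shows that the henselizations are algebraically or real closed, which confirms a conjecture of Krupi\'nski. It rests on an explicit formula that turns any proper additive subgroup of a field into a valuation ring. Beyond that, only textbook algebra is used.
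\end{abstract}

\section{Introduction}

It is expected that infinite superrosy fields are pseudo real closed \cite{Kr}. One way to approach this problem is through two known properties of a superrosy field $K$. The first is that no non-trivial valuation on $K$ is definable. The second is that $K$ is {\em radically bounded}, which means that each finite extension $L$ of $K$ satisfies:
\begin{itemize}
\item $(L^*)^n$ has finite index in $L^*$ for all $n>0$;
\item if $\Char(K)=p>0$, then $\wp(L):=\{x^p-x : x\in L\}$ has finite index in the additive group $L^+$.
\end{itemize}
Krupi\'nski showed that these two properties together restrict all valuations on $K$, definable or not.

\begin{maintheorem}[{\cite[Theorem 6]{Kr}}]\label{thm:Kr}
Suppose that $K$ is radically bounded and has no non-trivial definable valuation. If $v$ is a non-trivial valuation on $K$, then its value group is divisible. If moreover $\Char(K)>0$, then its residue field is algebraically closed.
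\end{maintheorem}

For residue fields in characteristic zero he obtained partial results, and proposed the following.

\begin{mainconjecture}[{\cite[Conjecture 5]{Kr}}]\label{conj}
For $K$ and $v$ as in Theorem \ref{thm:Kr}, of any characteristic, the residue field of $v$ is algebraically or real closed.
\end{mainconjecture}

The only earlier proof of Theorem \ref{thm:Kr} known to us is the original one. It depends on Koenigsmann's preprint \cite{Ko}, a corrected account of which was given by Dupont \cite{Du}; see also the survey \cite{FJ}. There, a canonical valuation ring is attached to a subgroup of $K^+$ or $K^*$, and its definability is decided separately in three cases. Krupi\'nski applies this classification three times. In one of the applications it does not yield definability, and a further argument with real powers of fractional ideals is required.

Our proof needs neither the canonical ring nor the classification. We write down a different valuation ring, whose definability is visible from its definition. Given a proper subgroup $A$ of $K^+$, let $P$ consist of the elements which are not products of two elements of $K\setminus A$. A short computation shows that
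$$\{u\in K : uP\subseteq P\}$$
is always a valuation ring, and that it is non-trivial when $A$ is open for some non-trivial valuation. This makes $\wp(K)$ and $\pm(K^*)^n$ dense in the situation of Theorem \ref{thm:Kr}. One step of Galois theory then deals with the value group and the residue field together, and gives more than was asked.

\begin{maintheorem}\label{thm:main}
Suppose that $K$ is radically bounded and has no non-trivial definable valuation. Let $v$ be a non-trivial valuation on $K$. Then the henselization of $(K,v)$ is algebraically or real closed. The value group of $v$ is divisible, and its residue field is algebraically or real closed.
\end{maintheorem}

Real closed fields have characteristic zero, so Theorem \ref{thm:main} contains both Theorem \ref{thm:Kr} and Conjecture \ref{conj}. We do not know of an earlier proof of the conjecture; the recent paper \cite{KMW} still uses Theorem \ref{thm:Kr} with its restriction on the characteristic.

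The two properties of superrosy fields recalled above are verified in the preliminaries of \cite{Kr}, and \cite{KMW} establishes them for perfect large rosy fields. So we obtain the next statement, whose superrosy case is \cite[Conjecture 10]{Kr}.

\begin{maincorollary}
Let $K$ be superrosy, or else perfect, large and rosy. Then all non-trivial valuations on $K$ have divisible value groups and algebraically or real closed residue fields.
\end{maincorollary}

Several ingredients of the proof come from earlier work. The idea of defining valuations from subgroups is Koenigsmann's \cite{Ko}, building on \cite{AEJ}. Using radical boundedness to make such subgroups definable is Krupi\'nski's idea, and the two remarks in Section \ref{sec:prelim} also appear in \cite{Kr}. Taking multipliers of a definable additive group is a familiar device; for ordered fields, where convexity gives a valuation ring for free, see \cite[Proposition 6.5]{JSW}. Our passage from multiplicative to additive subgroups (Lemma \ref{lem:mult}) adapts to valuations an argument of Kaplan, Matthews and Walsberg for ordered fields \cite[Lemma 3.7]{KMW}. The last step combines the Galois-theoretic reduction of Macintyre \cite{Ma} with the estimate behind Krasner's lemma. The step which we believe to be new is Lemma \ref{lem:ring}; the identity used in it is a form of Hua's identity.

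Section \ref{sec:prelim} lists the classical facts that we assume. Section \ref{sec:proof} proves Theorem \ref{thm:main}, using no result from the papers just mentioned. Section \ref{sec:final} contains a few comments.

\section{Preliminaries}\label{sec:prelim}

\subsection{Valuations}

For a valuation $v$ on $K$, we denote the value group by $\Gamma_v$ and the residue field by $\overline{K}_v$. If $v$ is non-trivial, the additive groups
$$B_\gamma:=\{x\in K : v(x)>\gamma\},\qquad \gamma\in\Gamma_v,$$
are non-zero and form a basis of neighbourhoods of $0$ for a field topology on $K$. The words open, closed and dense refer to this topology.

\begin{fact}[{\cite[Chapter 3 and Section 5.2]{EP}}]\label{fact:val}
Let $(K,v)$ be a valued field.
\begin{enumerate}
\item There is an extension $w$ of $v$ to $K^{\alg}$. Its value group is the divisible hull of $\Gamma_v$, and its residue field is an algebraic closure of $\overline{K}_v$.
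\item In an extension of valued fields of degree $n$, the index of the value groups and the degree of the residue fields are at most $n$.
\item Let $K$ be perfect, and let $H\subseteq K^{\alg}$ be the henselization of $(K,v)$ determined by $w$. Then $w\circ\sigma=w$ for all $\sigma\in\Gal(K^{\alg}/H)$, and $H$ has the same value group and residue field as $K$.
\end{enumerate}
\end{fact}

\subsection{Fields}

\begin{fact}[{\cite[Chapter VI, Sections 6 and 9]{La}}]\label{fact:gal}
Let $M$ be a field.
\begin{enumerate}
\item Let $E/M$ be a Galois extension of prime degree $q$. If $q=\Char(M)$, then $E=M(\alpha)$ with $\alpha^q-\alpha\in M$. If $q\ne\Char(M)$ and $M$ contains all $q$-th roots of unity, then $E=M(\alpha)$ with $\alpha^q\in M$.
\item If $[M^{\alg}:M]$ is finite, then $M$ is algebraically or real closed.
\end{enumerate}
\end{fact}

By definable we mean definable with parameters in the language of rings; a valuation is definable if its ring is. Additional structure on $K$ can only strengthen the hypothesis of Theorem \ref{thm:main}, so it can be ignored.

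\begin{remark}\label{rem:ext}
If a finite extension $L$ of $K$ has a non-trivial definable valuation, then so does $K$.
\end{remark}
{\em Proof.} Let ${\cal O}\ne L$ be a definable valuation ring of $L$. Working in coordinates with respect to a basis of $L/K$, we see that the valuation ring ${\cal O}\cap K$ is definable in $K$. It is not $K$, since a ring between $K$ and $L$ is a field, and ${\cal O}$ is not. \hfill $\blacksquare$

\begin{remark}\label{rem:perfect}
An infinite radically bounded field $K$ is perfect.
\end{remark}
{\em Proof.} If $\Char(K)=p>0$ and $t\in K\setminus K^p$, then $1$ and $t$ are linearly independent over $K^p$. Hence the elements $t+x^p$, $x\in K$, represent infinitely many cosets of $(K^*)^p$. \hfill $\blacksquare$

\section{Radically bounded fields}\label{sec:proof}

We begin with the construction of the valuation ring. No valuation is given in advance here.

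\begin{lemma}\label{lem:ring}
Let $K$ be any field and $A$ a proper subgroup of $K^+$. Put
$$N:=K\setminus A,\qquad P:=K\setminus\{yy' : y,y'\in N\},\qquad R:=\{u\in K : uP\subseteq P\}.$$
Then $R$ is a valuation ring of $K$.
\end{lemma}
{\em Proof.} By definition, $x\in P$ if and only if $x/y\in A$ for all $y\in N$. So $P$ is an additive group, and $R$ is a subring of $K$.\\[2mm]
{\bf Claim.} {\em If $x\in P$ and $b\in N$, then $x/b^2\in R$.}\\[2mm]
{\em Proof of the claim.} Otherwise, $xx'/b^2=yy'$ for some $x'\in P$ and $y,y'\in N$. In particular, $x,x'\ne0$. Put $s:=by/x$, so that $s^{-1}=by'/x'$. Since $x/b$ and $x'/b$ lie in $A$, the elements $y+x/b$ and $y'+x'/b$ lie in $N$. Therefore both
$$\frac{x}{y+x/b}=\frac{b}{1+s}\qquad\mbox{and}\qquad \frac{x'}{y'+x'/b}=\frac{b}{1+s^{-1}}$$
lie in $A$. But their sum is $b$, which is not in $A$. \hfill $\blacksquare$\\

Suppose now that $u\in K^*$ and neither $u$ nor $u^{-1}$ is in $R$. Then $ux=y_1y_2$ and $u^{-1}x'=y_3y_4$ for some $x,x'\in P$ and $y_1,\dots,y_4\in N$. Thus $xx'=y_1y_2y_3y_4$, and the claim gives
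$$y_1^2=x\cdot\frac{x}{y_2^2}\cdot\frac{x'}{y_3^2}\cdot\frac{x'}{y_4^2}\in P.$$
This is impossible, as $y_1^2$ is a product of two elements of $N$. \hfill $\blacksquare$\\

In the next three lemmas, $v$ is a non-trivial valuation on a field $K$ which has no non-trivial definable valuation.

\begin{lemma}\label{lem:add}
The only definable open subgroup of $K^+$ is $K^+$.
\end{lemma}
{\em Proof.} Suppose that $A$ is a proper definable subgroup containing some $B_\gamma$, and take $N$, $P$, $R$ from Lemma \ref{lem:ring}. Elements of $N$ have value at most $\gamma$, so $B_{2\gamma}\subseteq P$. For a non-zero $x\in P$ and $b\in N$ we have $b^2/x\notin R$, because $b^2\notin P$. Hence $R$ is a non-trivial definable valuation ring, a contradiction. \hfill $\blacksquare$

\begin{lemma}\label{lem:mult}
The only definable open subgroup of $K^*$ containing $-1$ is $K^*$.
\end{lemma}
{\em Proof.} Let $T$ be such a subgroup, and choose $\gamma\geq0$ with $1+B_\gamma\subseteq T$. Put $X:=T\cup(1+T)$. Since $-1\in T$, we have $1-X=X$ and $B_\gamma\subseteq 1+T$.

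Take $t\in T$ and $z\in B_{2\gamma}$. If $v(t)\leq\gamma$, then $t+z=t(1+z/t)\in T$. If $v(t)>\gamma$, then $t+z\in B_\gamma\subseteq 1+T$. So $T+B_{2\gamma}\subseteq X$, and applying $x\mapsto 1-x$ we get $1+T+B_{2\gamma}\subseteq X$ as well. Thus the definable additive group $\{z\in K : X+z=X\}$ contains $B_{2\gamma}$. By Lemma \ref{lem:add}, it is all of $K$, and so $X=K$.

If $v(x)<-\gamma$, then $x-1=x(1-x^{-1})\in xT$. As one of $x$ and $x-1$ belongs to $T$, it follows that $x\in T$. Every element of $K^*$ is a quotient of two such elements $x$, so $T=K^*$. \hfill $\blacksquare$

\begin{lemma}\label{lem:dense}
Let $G$ be a definable subgroup of finite index in $K^+$ {\em [}resp.\ in $K^*$, with $-1\in G${\em ]}. Then $G$ is dense in $K^+$ {\em [}resp.\ in $K^*${\em ]}.
\end{lemma}
{\em Proof.} The closure of $G$ in $K^+$ [resp.\ $K^*$] is a subgroup containing $G$. It is definable, being a finite union of cosets of $G$. It is open, being closed and of finite index. Now apply Lemma \ref{lem:add} [resp.\ Lemma \ref{lem:mult}]. \hfill $\blacksquare$\\

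\noindent
{\em Proof of Theorem \ref{thm:main}.} Since $v$ is non-trivial, $K$ is infinite, and so it is perfect by Remark \ref{rem:perfect}. Take $w$ and $H$ from Fact \ref{fact:val}, and fix $i\in K^{\alg}$ with $i^2=-1$.\\[2mm]
{\bf Part 1.} {\em $H(i)$ is algebraically closed.}\\[2mm]
{\em Proof.} If not, $H(i)$ has a finite Galois extension $E$ whose degree is divisible by some prime $q$. Enlarging $E$, we can assume that it contains all $q$-th roots of unity. Choose $\sigma\in\Gal(E/H(i))$ of order $q$, and let $M$ be its fixed field. The $q$-th roots of unity generate over $M$ a subextension of $E/M$ of degree less than $q$, so they lie in $M$. Put
$$g(x):=\begin{cases} x^q-x & \mbox{if } q=\Char(K),\\ x^q & \mbox{otherwise.}\end{cases}$$
By Fact \ref{fact:gal}(1), $E=M(\alpha)$ for some $\alpha$ with $a:=g(\alpha)\in M$.

Let $L:=K(i,a)\subseteq M$, valued by $w$. This is a finite extension of $K$, so it has no non-trivial definable valuation by Remark \ref{rem:ext}. Moreover, $-1\in(L^*)^q$, because $i\in L$. By radical boundedness, Lemma \ref{lem:dense} applies to $\wp(L)$ if $q=\Char(K)$, and to $(L^*)^q$ otherwise. In both cases, $a$ is in the closure of $g(L)$. Since $\Gamma_v$ is cofinal in its divisible hull and $\sigma\alpha\ne\alpha$, we can find $x\in L$ with
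$$w(g(x)-a)>q\,w(\sigma\alpha-\alpha).$$
On the other hand, $\sigma$ fixes $x$ and preserves $w$. So all factors of
$$g(x)-a=\prod_{j=0}^{q-1}(x-\sigma^j\alpha)$$
have the same value, which is at most the value of the difference $\sigma\alpha-\alpha$ of the first two. Hence $w(g(x)-a)\leq q\,w(\sigma\alpha-\alpha)$, a contradiction. \hfill $\blacksquare$\\

\noindent
{\bf Part 2.} {\em $\Gamma_v$ is divisible, and each of $H$ and $\overline{K}_v$ is algebraically or real closed.}\\[2mm]
{\em Proof.} By Part 1, $[K^{\alg}:H]\leq2$. By Fact \ref{fact:val}, $\Gamma_v$ then has index at most $2$ in its divisible hull, and $\overline{K}_v$ has degree at most $2$ in its algebraic closure. A divisible group has no proper subgroup of finite index, so $\Gamma_v$ is divisible. The rest is Fact \ref{fact:gal}(2). \hfill $\blacksquare$\\

This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:Kr} and Conjecture \ref{conj}. \hfill $\blacksquare$

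\section{Final comments}\label{sec:final}

The assumption $-1\in T$ cannot be dropped from Lemma \ref{lem:mult}. A non-archimedean real closed field has no non-trivial definable valuation, but its positive elements form a definable subgroup which is open for the natural valuation. This is why $i$ has to be adjoined in Part 1.

In Part 1, radical boundedness serves only to make $\wp(L)$ and $(L^*)^q$ dense. If $v$ is henselian, then these groups are open by Hensel's lemma (for $q\neq\Char(K)$ in the second case), and Lemmas \ref{lem:add} and \ref{lem:mult} apply to them directly. The argument of Part 1, with $H=K$, then shows that $K(i)$ has no proper finite Galois extension. So we also recover the henselian case of the theorem of Koenigsmann and Dupont \cite{Ko,Du}: if $K$ has a non-trivial henselian valuation and $K(i)$ is not separably closed, then $K$ has a non-trivial definable valuation.

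Theorem \ref{thm:main} does not decide whether infinite superrosy fields are pseudo real closed. It also leaves open what happens for rosy fields which are not known to be radically bounded.

\begin{question}
Is the henselization of a rosy field with respect to a non-trivial valuation always separably or real closed?
\end{question}

\begin{thebibliography}{99}

\bibitem{AEJ} J. K. Arason, R. Elman, B. Jacob, {\em Rigid elements, valuations, and realization of Witt rings}, J. Algebra 110 (1987), 449--467.

\bibitem{Du} K. Dupont, {\em Definable valuations induced by definable subgroups}, arXiv:1603.09196.

\bibitem{EP} A. J. Engler, A. Prestel, {\em Valued Fields}, Springer, 2005.

\bibitem{FJ} A. Fehm, F. Jahnke, {\em Recent progress on definability of henselian valuations}, arXiv:1608.02342.

\bibitem{JSW} F. Jahnke, P. Simon, E. Walsberg, {\em Dp-minimal valued fields}, J. Symb. Log. 82 (2017), 151--165.

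\bibitem{KMW} E. Kaplan, A. Matthews, E. Walsberg, {\em Building trees in large fields}, arXiv:2607.16942.

\bibitem{Ko} J. Koenigsmann, {\em Definable valuations}, preprint, 1994.

\bibitem{Kr} K. Krupi\'nski, {\em Superrosy fields and valuations}, Ann. Pure Appl. Logic 166 (2015), 342--357. Statement numbers refer to arXiv:1308.3394.

\bibitem{La} S. Lang, {\em Algebra}, revised third edition, Springer, 2002.

\bibitem{Ma} A. Macintyre, {\em On $\omega_1$-categorical theories of fields}, Fund. Math. 71 (1971), 1--25.

\end{thebibliography}

\end{document}
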